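\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gO}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Ellipticity and Global Uniqueness in Inverse Problems\\ with Internal Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hybrid imaging methods supply interior values of functions of the unknown coefficients of an elliptic equation, of its solutions, and of their gradients. Kuchment and Steinhauer found conditions under which the linearized problem is elliptic, and hence stable up to a finite-dimensional kernel. They doubted that uniqueness holds in such generality.

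We treat an arbitrary local functional of any number of solutions, supplemented by the boundary currents on an arbitrarily small patch. Ellipticity at the true coefficients is then equivalent to Lipschitz stability of the non-linear problem in $L^2$, and it implies global uniqueness among all continuous coefficients. For one functional of one solution, the linearization is invertible without any currents. Examples show that the currents cannot be omitted for two solutions, that $C^{1,\alpha}$ regularity of the true coefficients cannot be lowered to H\"older continuity, and that in high dimensions isotropy cannot be dropped.
\end{abstract}

\section{Introduction}

In \textbf{hybrid imaging}, an electrical or optical experiment is coupled with ultrasound or magnetic resonance. The outcome is the value of some expression $F(\sigma,u,\nabla u)$ at every interior point, where $e^\sigma$ is the unknown conductivity and $u$ stands for one or several potentials. Acousto-electric tomography, current density imaging, and quantitative photo-acoustic tomography (QPAT) are examples; see \cite{AC} for a survey.

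Kuchment and Steinhauer \cite{KS} proposed a common explanation for the stability of these methods: the linearization $dF$ is a pseudo-differential operator, and suitable data make it elliptic. Their estimates hold modulo a finite-dimensional kernel $K$. They suspected that $K$ can be non-trivial, and they noted that a mismatch of function spaces blocks the passage to the non-linear problem.

The later uniqueness results known to us use either the form of the functional or further assumptions on the background. Global results based on explicit reconstructions exist for power densities \cite{BBMT} and QPAT \cite{BU}. Montalto and Stefanov \cite{MS} proved injectivity and local conditional H\"older stability for $e^\sigma|\nabla u|^p$, $0<p\le1$. Generic injectivity for several functionals is shown in \cite{KS2}. The closest work is that of Bal \cite{Bal}, who writes general hybrid problems as overdetermined elliptic systems with Cauchy data. He obtains injectivity from theorems of Holmgren and Calder\'on type, which require analyticity or conditions beyond ellipticity. In this framework, Bal and Moskow \cite{BM} treat an optical functional for analytic or generic coefficients, and on small domains.

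We show that, once the currents are known on a piece of the boundary, \textbf{ellipticity alone suffices, whatever the functional}. It gives global uniqueness and Lipschitz stability for the non-linear problem, in the $L^2$ norms of \cite{KS}, and it is necessary for such stability. We also determine what happens to $K$ in the four main theorems of \cite{KS}, where no currents are used.

Several ideas are borrowed. The passage to a differential system is from \cite{Bal}, and applying an elliptic operator to the data equation is from \cite{BM}. The resulting coupling is too strong for the usual Carleman estimate. We absorb it by a second large parameter, as was done for elasticity with residual stress in \cite{IK}; see also \cite{UW}. Two of our examples rest on constructions of Pli\'s \cite{P61,P63}.

Section \ref{S:prelim} fixes the setting and states three lemmas. Section \ref{S:main} contains the main result, Theorem \ref{T:main}. Section \ref{S:kernels} deals with the kernels in \cite{KS}, and Section \ref{S:examples} shows that the hypotheses are needed. The lemmas are proved in Section \ref{S:lemmas}, and Section \ref{S:remarks} lists what remains open.

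\section{Preliminaries}\label{S:prelim}

Let $\gO\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary. The unknown is $\theta=(\sigma,\gamma)$. Here $\sigma$ is the real log-conductivity, and $\gamma$, with values in $\R^d$, $d\ge0$, collects any other parameters. Fix a smooth function $\mu(x,\gamma)\ge0$ and real $f_1,\dots,f_m\in H^{1/2}(\partial\gO)$. Let $u=u(\theta)=(u_1,\dots,u_m)$ solve
\begin{equation}\label{E:bvp}
L_\theta u_j:=-\nabla\cdot(e^\sigma\nabla u_j)+\mu(x,\gamma)u_j=0,\qquad u_j|_{\partial\gO}=f_j .
\end{equation}
The boundary currents $J(\theta)\in H^{-1/2}(\partial\gO)^m$ are given by $\langle J_j,\phi\rangle=\int_\gO (e^\sigma\nabla u_j\cdot\nabla\phi+\mu u_j\phi)$.

The coefficients are unknown in $\gO'$, and the currents are observed on $\Gamma$. We consider two settings, the first of which has the geometry of \cite{KS}:
\begin{itemize}
\item[(A)] $\gO'\Subset\gO$ is open with smooth boundary, and $\Gamma\subset\partial\gO$ is any non-empty open set;
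\item[(B)] $\gO'=\gO$, $\Gamma=\partial\gO$, and the $f_j$ are smooth.
\end{itemize}
Fix a background $\theta^0\in C^{1,\alpha}(\overline\gO)$, $0<\alpha<1$. Then $u^0=u(\theta^0)$ is $C^{2,\alpha}$ near $\overline{\gO'}$; in (B) we extend $\theta^0$ and $u^0$ across $\partial\gO$ with this regularity. We call $\theta\in L^\infty(\gO)$ \emph{admissible} if $\theta=\theta^0$ outside $\gO'$.

The internal data are
\[
F(\theta)(x)=F\big(x,\theta(x),u(x),\nabla u(x)\big),\qquad x\in\gO'.
\]
The function $F(x,\theta,u,P)$, $P=(P_1,\dots,P_m)$, takes values in $\R^N$. We assume only that it is continuous, and smooth near the points $(x,\theta^0(x),u^0(x),\nabla u^0(x))$, $x\in\overline{\gO'}$. Derivatives of $F$ and $\mu$ are evaluated at these points. Norms without a subscript are $L^2$ norms, over $\gO'$ in the case of coefficients and data, and they may be infinite. The norm of $H^{-1/2}(\Gamma)$ is written $\|\cdot\|_\Gamma$.

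For $\eta=(\rho,\nu)\in L^2(\gO')^{1+d}$, extended by zero, let $v_j\in H^1_0(\gO)$ solve
\begin{equation}\label{E:lin}
L_{\theta^0}v_j=\nabla\cdot(\rho e^{\sigma^0}\nabla u^0_j)-u^0_j\,\mu_\gamma\cdot\nu .
\end{equation}
The linearized measurements are
\begin{align*}
dF\eta&=F_\theta\eta+F_uv+F_P\nabla v,\\
\langle dJ_j\eta,\phi\rangle&=\int_\gO e^{\sigma^0}(\nabla v_j+\rho\nabla u_j^0)\cdot\nabla\phi+(\mu v_j+u_j^0\,\mu_\gamma\cdot\nu)\phi .
\end{align*}
By (\ref{E:lin}), $\Delta v_j+\nabla\cdot(\rho\nabla u^0_j)$ is bounded in $L^2$ by $C\|\eta\|$. Let $\cR$ be the Fourier multiplier $\xi\xi^T/|\xi|^2$. On functions supported in a fixed compact subset of $\gO$, elliptic regularity shows that $dJ$ is compact and that
\begin{equation}\label{E:pdo}
dF\eta=F_\theta\eta-\sum_jF_{P_j}\cR(\rho\nabla u_j^0)\quad\mbox{modulo a compact operator.}
\end{equation}
So, as in \cite{KS}, the principal symbol of $dF$ is the $N\times(1+d)$ matrix
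\[
A(x,\xi)=\big[\,q(x,\xi)/|\xi|^2,\ F_\gamma\,\big],\qquad
q(x,\xi)=F_\sigma|\xi|^2-\sum_j(\nabla u^0_j\cdot\xi)\,F_{P_j}\xi .
\]
We call $F$ \emph{elliptic} if $A(x,\xi)$ is injective for all $x\in\overline{\gO'}$ and $\xi\in\R^n\setminus0$. Equivalently, $F_\gamma$ is injective and $\Pi q(x,\xi)\ne0$, where $\Pi(x)$ is the orthogonal projection onto $(\operatorname{ran}F_\gamma)^\perp$.

We shall also use a first order operator acting on $z=(\eta,Z)$, where $Z_j$ stands for $\nabla v_j$:
\[
\cA z=\Big(\operatorname{curl}Z_j,\ \nabla\cdot e^{\sigma^0}(Z_j+\rho\nabla u_j^0),\ \nabla(F_\theta\eta+F_PZ)\Big)=:\sum_i\partial_i(a^i(x)z).
\]
If $F$ is elliptic, the symbol of $\cA$ is injective. Indeed, its first two blocks force $Z_j=-\rho\,\xi(\xi\cdot\nabla u_j^0)/|\xi|^2$, and the third then gives $A(x,\xi)\eta=0$. By Plancherel's theorem,
\begin{equation}\label{E:first}
\|y\|\le C\Big(\Big\|\sum_i\partial_i(\tilde a^iy)\Big\|_{H^{-1}}+\|y\|_{H^{-1}}\Big),\qquad y\in L^2(\R^n),
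\end{equation}
provided that on $\operatorname{supp}y$ the matrices $\tilde a^i(x)$ are close enough to $a^i(x_0)$, where $x_0\in\overline{\gO'}$.

The first lemma is a Carleman estimate with an arbitrarily small constant. No single component of the operator has to be elliptic.

\begin{lem}\label{L:carl}
Let $Q^{ik}=Q^{ki}$ be $\R^N$-valued $C^1$ functions near $x_0$. Put $Q(x,\xi)=\sum Q^{ik}\xi_i\xi_k$ and $\cQ=\sum\partial_iQ^{ik}\partial_k$, and assume that $Q(x_0,\xi)\neq0$ for $\xi\in\R^n\setminus0$. Let $\psi$ be smooth, with $\psi(x_0)=0$ and $\nabla\psi(x_0)\ne0$. Set
\[
\phi=\psi+\tfrac\lambda2\psi^2,\qquad \|g\|_\tau=\|e^{\tau\phi}g\|,\qquad Y(w)=\tau\|w\|_\tau+\|\nabla w\|_\tau .
\]
There is a constant $C$ such that for every large $\lambda$ one can find $r,\tau_0>0$ with
\[
Y(w)\le C(\tau/\lambda)^{1/2}\big(\|g\|_\tau+\tau^{-1}\|g_0\|_\tau\big),\qquad\tau\ge\tau_0,
\]
whenever $w\in H^1$ and $g_0,g\in L^2$ are supported in $B_r(x_0)$ and $\cQ w=g_0+\nabla\cdot g$.
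\end{lem}

The second lemma is needed because the data stop at $\partial\gO'$.

\begin{lem}\label{L:half}
Let $F$ be elliptic, $x_0\in\overline{\gO'}$, and let $H$ be a half-space. Then $\|\eta\|_{L^2(H)}\le C\|A(x_0,D)\eta\|_{L^2(H)}$ for all $\eta\in L^2(\R^n)$ supported in $\overline H$.
\end{lem}

Let $\eta\in L^2$ and $v\in H^1$ be defined near $x_0\in\overline{\gO'}$. We call $(\eta,v)$ a \emph{null pair at $x_0$} if it vanishes in a ball that has $x_0$ on its boundary, and one of the following holds near $x_0$:
\begin{itemize}
\item[(a)] equation (\ref{E:lin}) holds and $F_\theta\eta+F_uv+F_P\nabla v=0$;
\item[(b)] $\|\eta\|_{L^\infty(B_r(x_0))}\to0$ as $r\to0$, $\ L_{\theta^0+\eta}(u_j^0+v_j)=L_{\theta^0}u_j^0$, and
\[
G(x,v,z):=F(x,\theta^0+\eta,u^0+v,\nabla u^0+Z)-F(x,\theta^0,u^0,\nabla u^0)=0\quad\mbox{for }Z=\nabla v.
\]
\end{itemize}

\begin{lem}\label{L:reg}
Let $F$ be elliptic and let $(\eta,v)$ be a null pair at $x_0$. Then, near $x_0$, $z=(\eta,\nabla v)$ belongs to $H^1$ in case (a) and to $C^1$ in case (b).
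\end{lem}

\section{Uniqueness and Stability for General Internal Data}\label{S:main}

The estimate we are after is
\begin{equation}\label{E:stab}
\|\theta-\theta^0\|\le C\big(\|F(\theta)-F(\theta^0)\|+\|J(\theta)-J(\theta^0)\|_\Gamma\big).
\end{equation}
Let $\mathcal C$ be the class of admissible $\theta\in C(\overline\gO)$ that agree with $\theta^0$ at some point of $\partial\gO$. In setting (A), it consists of all continuous admissible coefficients.

\begin{thm}\label{T:main}
In either setting, the following are equivalent.
\begin{enumerate}
\item $F$ is elliptic.
\item $\|\eta\|\le C(\|dF\eta\|+\|dJ\eta\|_\Gamma)$ for all $\eta\in L^2(\gO')^{1+d}$.
\item For some $\ep,C>0$, (\ref{E:stab}) holds for all admissible $\theta$ with $\|\theta-\theta^0\|_{L^\infty}\le\ep$.
\item Estimate (\ref{E:stab}) holds on every subset of $\mathcal C$ that is compact in $C(\overline\gO)$, with $C$ depending on the subset.
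\end{enumerate}
In particular, if $F$ is elliptic, then no other $\theta\in\mathcal C$ has the same internal data and the same currents on $\Gamma$ as $\theta^0$. In setting (A), these conditions are also equivalent to
\begin{enumerate}\setcounter{enumi}{4}
\item $dF:L^2(\gO')^{1+d}\to L^2(\gO')^N$ has closed range and a finite-dimensional kernel $K$.
\end{enumerate}
In that case, the currents in (ii) and (iii) can be replaced by $\dim K$ numbers, namely their pairings with suitable elements of $C_0^\infty(\Gamma)^m$.
\end{thm}

\begin{rek}
Ellipticity is assumed at $\theta^0$ only. In (iii) the competitor $\theta$ is merely measurable. In (iv) it need not be close to $\theta^0$, and its potentials may have critical points or unbounded gradients.
\end{rek}

The proof occupies the rest of this section. Until Subsection \ref{SS:nec}, $F$ is elliptic.

\subsection{Unique continuation}

\begin{prop}\label{P:local}
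A null pair at $x_0$ vanishes in a neighborhood of $x_0$.
\end{prop}

{\bf Proof.} Lemma \ref{L:reg} gives $\eta\in H^1$ and $v\in H^2$. In case (b), we write $G=0$ as a linear equation for $(\eta,v,\nabla v)$ by averaging the derivatives of $F$ over the segment between its two arguments. The averages are $C^1$, and at $x_0$ they equal the derivatives at the background, since the pair vanishes there.

In both cases the coefficient of $\nu$ is injective near $x_0$. Hence $|\nu|\le Cs$, where $s=|\rho|+|v|+|\nabla v|$. Expanding the equation for $v_j$, and projecting $\nu$ out of the data equation, we get
\begin{equation}\label{E:sys}
\Delta v_j+\nabla u_j^0\cdot\nabla\rho=O(s),\qquad
c_0\rho+\sum_{j,k}c_j^k\partial_kv_j+\sum_jc_jv_j=0 .
\end{equation}
The coefficients are $C^1$ and $\R^N$-valued. The form
\[
Q(x,\xi)=c_0|\xi|^2-\sum_{j,k}(\nabla u_j^0\cdot\xi)\,c_j^k\xi_k
\]
equals $\Pi q$ at $x_0$, so Lemma \ref{L:carl} applies to it.

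Apply $\Delta$ to the second equation in (\ref{E:sys}). Modulo terms $\nabla\cdot O(s)$, we have $\Delta(c_0\rho)\equiv\nabla\cdot(c_0\nabla\rho)$, $\Delta(c_jv_j)\equiv0$, and
\[
\Delta(c_j^k\partial_kv_j)\equiv\sum_i\partial_i\partial_k(c^k_j\partial_iv_j)\equiv\partial_k(c_j^k\Delta v_j)\equiv-\partial_k(c_j^k\,\nabla u_j^0\cdot\nabla\rho).
\]
Symmetrizing the coefficients produces only terms $\nabla\cdot O(|\rho|)$. Therefore
\begin{equation}\label{E:tri}
\cQ\rho=\nabla\cdot O(s),\qquad \Delta v=O(|\nabla\rho|+s).
\end{equation}

Let the pair vanish in the ball $B$, $x_0\in\partial B$. Take a smaller ball $B_R(y)\subset B$ tangent to $B$ at $x_0$, and put $\psi=R^2-|x-y|^2$. Given $\lambda$, let $\chi$ be a cutoff equal to $1$ near $x_0$, with sufficiently small support. On $\operatorname{supp}\nabla\chi\setminus B$ we have $\phi\le-\delta$, where $\delta=\delta(\lambda)>0$. Lemma \ref{L:carl}, used for $\cQ$ and for $\Delta$, turns (\ref{E:tri}) into
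\begin{align*}
Y(\chi\rho)&\le C(\tau/\lambda)^{1/2}\big(\tau^{-1}Y(\chi\rho)+Y(\chi v)+C_\lambda e^{-\delta\tau}\big),\\
Y(\chi v)&\le C(\lambda\tau)^{-1/2}\big(Y(\chi\rho)+Y(\chi v)+C_\lambda e^{-\delta\tau}\big),
\end{align*}
with $C$ independent of $\lambda$. Thus $\mathcal Y=Y(\chi\rho)+\tau^{1/2}Y(\chi v)$ satisfies
\[
\mathcal Y\le C\lambda^{-1/2}\mathcal Y+C_\lambda\tau^{1/2}e^{-\delta\tau}.
\]
Fix $\lambda$ so large that the first term is absorbed, and let $\tau\to\infty$. Then $\chi\rho$ and $\chi v$ vanish where $\phi>-\delta/2$. Hence $\rho$, $v$, and $\nu$ vanish near $x_0$. $\square$

\begin{prop}\label{P:global}
If $dF\eta=0$ in $\gO'$ and $dJ\eta=0$ on $\Gamma$, then $\eta=0$. If $\theta\in\mathcal C$, $F(\theta)=F(\theta^0)$ in $\gO'$, and $J(\theta)=J(\theta^0)$ on $\Gamma$, then $\theta=\theta^0$.
\end{prop}

{\bf Proof.} For the second claim put $\eta=\theta-\theta^0$ and $v=u(\theta)-u^0$. Let $O$ be the largest open subset of $\gO$ on which $(\eta,v)$ vanishes.

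The Cauchy data vanish on $\Gamma$, so the equations persist across $\Gamma$ when $(\eta,v)$ is extended by zero. In (A), classical unique continuation for $L_{\theta^0}$ shows that $O\ne\emptyset$. In (B), the same follows from Proposition \ref{P:local} at a boundary point, chosen for the second claim so that $\theta=\theta^0$ there.

A component $W$ of $\gO\setminus\partial\gO'$ that meets $O$ lies in $O$. Otherwise some ball in $O$ would have a boundary point in $W\setminus O$. This contradicts Proposition \ref{P:local} if $W\subset\gO'$, and classical unique continuation if not.

Finally, suppose that one side of $\partial\gO'$ lies in $O$ near a point $x_0\in\gO\cap\partial\gO'$. If it is the outer side, the data equation holds there trivially, so we have a null pair at $x_0$. If it is the inner side, then $\eta=0$ and $L_{\theta^0}v=0$ near $x_0$. Either way $x_0\in O$. So $O$ is closed in $\gO$, and $O=\gO$. $\square$

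\subsection{The linearized problem}

Let $\eta_k\to0$ weakly and $\|dF\eta_k\|\to0$. In (B), assume also that $\|dJ\eta_k\|_\Gamma\to0$. We claim that $\|\eta_k\|\to0$. It suffices to show that $\|\chi\eta_k\|\to0$ for cutoffs $\chi$ supported sufficiently near any given $x_0\in\overline{\gO'}$.

In (A), the commutator $[\chi,\cR]$ is compact. Freezing the coefficients in (\ref{E:pdo}), we get
\[
\|A(x_0,D)\chi\eta_k\|_{L^2(\gO')}\le\ep\|\chi\eta_k\|+o(1),
\]
where $\ep\to0$ as the support of $\chi$ shrinks. Also, $A(x_0,D)\chi\eta_k\to0$ in $L^2$ outside any neighborhood of that support. If $x_0\in\gO'$, Plancherel's theorem proves the claim. If $x_0\in\partial\gO'$, flatten $\partial\gO'$ by a diffeomorphism whose differential at $x_0$ is the identity. This does not change the principal symbol at $x_0$. The essential norm of an operator of order zero is bounded by the supremum of its principal symbol. So the inequality persists, with a new small $\ep$ and a half-space in place of $\gO'$, and Lemma \ref{L:half} proves the claim.

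In (B), extend $z_k=(\eta_k,\nabla v(\eta_k))$ by zero. The only boundary term in $\cA z_k$ is the single layer with density $-dJ\eta_k$. Hence $\cA z_k\to0$ in $H^{-1}(\R^n)$, and the claim follows from (\ref{E:first}) with $y=\chi z_k$.

In (A) the claim is statement (v). If (ii) failed, there would be unit vectors $\eta_k$ with $\|dF\eta_k\|+\|dJ\eta_k\|_\Gamma\to0$. By Proposition \ref{P:global} they tend weakly to zero, which contradicts the claim. Lastly, $\eta\mapsto dJ\eta|_\Gamma$ is injective on $K$, so $\dim K$ test functions separate the points of $K$. Together with (v), this gives (ii) with these pairings only.

\subsection{The non-linear problem}\label{SS:nonlin}

We deduce (iii) from (ii). Let $\eta=\theta-\theta^0$ with $\|\eta\|_{L^\infty}\le\ep$, and put $V=u(\theta)-u^0$. Then
\[
L_\theta V=\nabla\cdot O(|\eta|)+O(|\eta|).
\]
The operator $L_{\theta^0}:W_0^{1,4}(\gO)\to W^{-1,4}(\gO)$ is invertible, and so is $L_\theta$, uniformly for small $\ep$. Hence $S=|\eta|+|V|+|\nabla V|$ satisfies
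\[
\|S^2\|_{L^2(\gO)}\le C\|\eta\|_{L^4}^2\le C\ep\|\eta\| .
\]
With $v$ given by (\ref{E:lin}), we have $L_{\theta^0}(V-v)=\nabla\cdot O(S^2)+O(S^2)$. The weak definition of the currents now gives
\[
\|V-v\|_{H^1(\gO)}+\|J(\theta)-J(\theta^0)-dJ\eta\|_\Gamma\le C\ep\|\eta\| .
\]
Moreover, almost everywhere in $\gO'$,
\[
|F_\theta\eta+F_uV+F_P\nabla V|\le|F(\theta)-F(\theta^0)|+CS^2 .
\]
Where $S$ is small this is Taylor's formula. Elsewhere the left side is $O(S)=O(S^2)$. Thus $\|dF\eta\|\le\|F(\theta)-F(\theta^0)\|+C\ep\|\eta\|$. Insert these bounds in (ii) and absorb the error to obtain (iii). The argument is the same when (ii) holds with finitely many pairings, or with no currents.

Now suppose that (iv) fails along a sequence $\theta_k$ in a compact set. Then the right side of (\ref{E:stab}) tends to zero. Along a subsequence, $\theta_k\to\theta\in\mathcal C$ uniformly, and $u(\theta_k)\to u(\theta)$ in $H^1$ and, together with the gradients, almost everywhere. So $\theta$ has the same data and currents as $\theta^0$, and $\theta=\theta^0$ by Proposition \ref{P:global}. But then (iii) applies to $\theta_k$ for large $k$, a contradiction.

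\subsection{Necessity of ellipticity}\label{SS:nec}

For $\eta\in C_0^\infty(\gO')$, Schauder estimates show that $t\mapsto u(\theta^0+t\eta)-u^0$ is differentiable in $C^1(\overline\gO)$. Apply (\ref{E:stab}) to $\theta^0+t\eta$ and let $t\to0$. By density, (iii) implies (ii). So does (iv), used on the closure of $\{\theta^0+\eta:\eta\in C_0^\infty(\gO'),\ \|\eta\|_{C^1}\le1\}$.

Assume (ii) or (v). Test the corresponding estimate on $\chi e^{ikx\cdot\xi}c$, with $\chi\in C_0^\infty(\gO')$ and $c\in\R^{1+d}$. Compact terms disappear as $k\to\infty$, and (\ref{E:pdo}) gives $|c|\,\|\chi\|\le C\|\chi A(\cdot,\xi)c\|$. Hence $|c|\le C|A(x,\xi)c|$ on $\overline{\gO'}$, which is (i). Theorem \ref{T:main} is proved. $\square$

\section{The Kernel in Conductivity Problems and in QPAT}\label{S:kernels}

\subsection{One functional of one solution}

\begin{thm}\label{T:one}
Let $m=N=1$ and $d=0$. In either setting, $dF$ is an isomorphism of $L^2(\gO')$ if and only if $F$ is elliptic. In that case $\|\sigma-\sigma^0\|\le C\|F(\sigma)-F(\sigma^0)\|$ for all admissible $\sigma$ sufficiently close to $\sigma^0$ in $L^\infty$.
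\end{thm}

\begin{rek}
For $F=F(\sigma,u,w)$ with $w=|\nabla u|$ and $\nabla u^0\ne0$, ellipticity means $F_\sigma(F_\sigma-wF_w)>0$. The hypotheses of Theorems 3.2 and 3.8 of \cite{KS} imply this, so the kernel in both is always trivial. For the functional $e^\sigma|\nabla u|^p$ compare \cite{MS}.
\end{rek}

{\bf Proof.} Necessity follows from Theorem \ref{T:main}. Let $F$ be elliptic. Taking $\xi\perp\nabla u^0$ shows that $F_\sigma\ne0$, and then $q/F_\sigma>0$, because the unit sphere is connected. The equation $dF\rho=g$ says that $\rho=(g-F_P\cdot\nabla v-F_uv)/F_\sigma$ in $\gO'$. Substitution into (\ref{E:lin}) gives the equivalent problem
\[
-\nabla\cdot(M\nabla v+cv)+\mu v=\nabla\cdot(gb),\qquad v\in H_0^1(\gO),
\]
where $b=\mathbf 1_{\gO'}e^{\sigma^0}\nabla u^0/F_\sigma$, $M=e^{\sigma^0}I-b\otimes F_P$, and $c=-F_ub$. In $\gO'$ we have $M\xi\cdot\xi=e^{\sigma^0}q/F_\sigma$, so $M$ is uniformly positive. The adjoint operator is $-\nabla\cdot M^T\nabla+c\cdot\nabla+\mu$, with bounded coefficients and $\mu\ge0$. It is an isomorphism $H^1_0\to H^{-1}$ by \cite[Theorem 8.3]{GT}. Hence $dF$ is invertible, and Subsection \ref{SS:nonlin} gives the estimate. $\square$

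\subsection{Two solutions}

Theorem 3.6 of \cite{KS} concerns three functionals of two solutions. As in \cite{KS2}, we write them in the smooth form $F_{ij}=e^{2\sigma/p}\,\nabla u_i\cdot\nabla u_j$.

\begin{thm}\label{T:two}
In setting (A), let $d=0$, $\mu=0$, and let $\nabla u^0_1,\nabla u_2^0$ be linearly independent on $\overline{\gO'}$.
\begin{enumerate}
\item $F$ is elliptic for every $p>0$.
\item If $p\le1$, then $K=\{0\}$.
\item For every $p>1$ and $n\ge2$ there is an example with $\sigma^0\in C_0^\infty(\gO')$ and $K\ne\{0\}$. In it, distinct admissible $\sigma$, arbitrarily close to $\sigma^0$ in $L^\infty$, have equal data in $\gO'$.
\end{enumerate}
\end{thm}

{\bf Proof.} (i) The matrix $(q_{ij})$ is a positive multiple of $|\xi|^2\nabla u^0_i\cdot\nabla u^0_j-p(\nabla u_i^0\cdot\xi)(\nabla u_j^0\cdot\xi)$. The first term has rank two and the second has rank at most one.

(ii) If $dF_{jj}\rho=0$, then $\rho=-p\,\nabla u_j^0\cdot\nabla v_j/|\nabla u_j^0|^2$ in $\gO'$. Testing (\ref{E:lin}) with $v_j$ gives $\int_\gO e^{\sigma^0}|\nabla v_j|^2\le p\int_{\gO'}e^{\sigma^0}|\nabla v_j|^2$. So $\nabla v_j=0$ outside $\gO'$. Then $dJ\rho=0$, and $\rho=0$ by Theorem \ref{T:main}.

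(iii) Let $\gO=B_2(0)$, $\gO'=B_1(0)$, and $f_j=x_j$. Let $\sigma^0\in C_0^\infty(\gO')$ be radial and constant near $0$. Then $u^0_j=g(r)x_j/r$, where $(e^{\sigma^0}r^{n-1}g')'=(n-1)e^{\sigma^0}r^{n-3}g$ and $g$ is a positive multiple of $r$ near $0$. Thus $g'>0$ and $g/r>0$, so the gradients are independent.

Outside $\gO'$, every harmonic function $h(r)x_j/r$ with $h(2)=2$ satisfies $h'(1)=a-bh(1)$, where $a,b>0$ depend only on $n$. For $\sigma_t=\sigma^0+t\mathbf 1_{\gO'}$, the transmission conditions therefore give
\[
u(\sigma_t)=\frac{\Lambda+b}{\Lambda e^t+b}\,u^0\quad\mbox{in }\gO',\qquad \Lambda=\frac{g'(1)}{g(1)} .
\]
All the data are multiplied by $e^{2\omega(t)/p}$, where $\omega(t)=t-p\log\frac{\Lambda e^t+b}{\Lambda+b}$. If $\Lambda=b/(p-1)$, then $\omega$ has a strict maximum at $t=0$, and both assertions follow.

This value of $\Lambda$ is attained. Indeed, $\Lambda$ is the minimum of $\int_0^1e^{\sigma^0}(h'^2+(n-1)h^2/r^2)r^{n-1}dr$ subject to $h(1)=1$. The minimum is continuous under bounded a.e.\ convergence of $\sigma^0$, and equals $e^s$ when $\sigma^0\equiv s$. So its range over our convex class of $\sigma^0$ is $(0,\infty)$. $\square$

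\subsection{Quantitative photo-acoustic tomography}

In Theorem 4.1 of \cite{KS}, one has $d=1$, $\mu=e^\gamma$, the data are $H_j=e^\gamma u_j$, and the fields $V_{ij}=u_i^0\nabla u_j^0-u_j^0\nabla u_i^0$ span $\R^n$. Let $F$ consist of the $H_j$ and of
\[
H_i\nabla H_j-H_j\nabla H_i=e^{2\gamma}(u_i\nabla u_j-u_j\nabla u_i).
\]
If $A(x,\xi)(\rho,\nu)=0$, the first group of rows gives $\nu=0$, and the second gives $\rho\,V_{ij}\cdot\xi=0$. So $F$ is elliptic.

Let $\eta\in L^2(\gO')\oplus H_0^1(\gO')$, as in \cite{KS}, and $dH_j\eta=0$ in $\gO'$. Then $dF\eta=0$, and $v_j=-\nu u_j^0$ has zero trace on $\partial\gO'$. Hence $v=0$ outside $\gO'$, so $dJ\eta=0$ and $\eta=0$. The kernel is trivial here too. This agrees with \cite{BU} and with \cite[Proposition 4.4]{SYY}, where complex geometric optics solutions are used.

\section{Examples of Non-Uniqueness}\label{S:examples}

\begin{thm}\label{T:ex}
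In setting (A), the following hold.
\begin{enumerate}
\item For $n\ge2$, there are a smooth scalar functional of two solutions with $A\equiv1$, and $0\ne\rho\in C_0^\infty(\gO')$, such that $F(t\rho)=0$ in all of $\gO$ for all small $t$.
\item For $n\ge3$, there are a background in $\bigcap_{\beta<1}C^\beta(\overline\gO)$ and an elliptic polynomial functional for which statements (ii)--(iv) of Theorem \ref{T:main} fail, even with $\Gamma=\partial\gO$.
\item For large $n$, there is a non-constant curve of smooth anisotropic conductivities, equal to $I$ outside $\gO'$, along which the currents and the values of a smooth functional with injective symbol do not change.
\end{enumerate}
\end{thm}

{\bf Proof.} We take $\mu=0$ and $\sigma^0=0$ throughout.

(i) Let $\mathcal G$ be the Dirichlet Green function of $\gO$. Since $\nabla_y\mathcal G(x,y)\neq0$ near the diagonal, there are disjoint closed balls $D_1,D_2\subset\gO'$ and vectors $b_1,b_2$ with $b_j\cdot\nabla_y\mathcal G>0$ on $D_j\times D_{3-j}$. Let $\rho=\rho_1+\rho_2$, where $0\ne\rho_j\in C_0^\infty(\operatorname{int}D_j)$ and $\rho_j\ge0$. By Runge's theorem, choose harmonic polynomials $u_j^0$ whose gradients are close to $0$ on $D_j$ and close to $b_j$ on $D_{3-j}$. Then
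\[
v_j(x)=-\int\rho(y)\,\nabla_y\mathcal G(x,y)\cdot\nabla u_j^0(y)\,dy<0,\qquad x\in D_j .
\]
By the inverse function theorem, there are smooth functions $T_j$ on $D_j\times\R$ with $T_j(x,u_j(t\rho)(x))=t$ for small $t$. Take $F=\sigma-\sum_j\rho_j(x)T_j(x,u_j)$.

(ii) We first construct $0\ne\varphi\in C_0^\infty(\gO')$ that solves finitely many equations
\begin{equation}\label{E:holder}
c_l:\nabla^2\varphi+b_l\cdot\nabla\varphi=0,
\end{equation}
whose coefficients lie in every $C^\beta$ and whose forms $c_l\xi\cdot\xi$ have no common real zero $\xi\ne0$. It is enough to find such equations locally, since we can multiply them by cutoffs and collect them.

Following the scheme of \cite{P63}, work with $(t,y)\in\R\times\mathbb T^{n-1}$ and integers $k\ge k_0$, with $k_0$ large. Let $\ell_k=1/(k\log^2k)$ and $t_k=\sum_{i\ge k}\ell_i$. Choose $g(t)$ so that on $[t_{k+1},t_k]$ one has $g'=k^4+O(k^3)$ and $g^{(j+1)}=O(k^3\ell_k^{-j})$ for $j\ge1$. Let $\chi_k\in C_0^\infty(t_{k+1},t_{k-1})$ equal $1$ on $[t_k-\frac34\ell_k,t_k+\frac34\ell_{k-1}]$, with $\chi_k^{(j)}=O(\ell_k^{-j})$. For $t\le t_{k_0}$, put
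\[
\varphi=\sum_{k\ge k_0}\chi_k\,e^{g_k}\cos(k^4y_{[k]}),\qquad g_k=g-k^4(t-t_k)^2,
\]
where $[k]=1$ for odd $k$ and $[k]=2$ for even $k$. Since $g(t_k)\le-k$ for large $k$, this function is smooth, and it vanishes for $t\le0$.

On $\operatorname{supp}\chi_k$, the function $d_k=(g_k''+g_k'^2)/k^8$ satisfies $d_k=1+O(1/k)$ and $d_k'=O(\log^2k)$. The functions $a_i=1+\sum_{[k]=i}\chi_k(d_k-1)$ obey the same bounds, so they belong to every $C^\beta$. The elliptic operator $\mathcal P=\partial_t^2+\sum_i a_i\partial_{y_i}^2$ annihilates the $k$-th term where $\chi_k=1$. On the rest of $\operatorname{supp}\chi_k$ a neighboring term dominates: there $\chi_{k\pm1}=1$, $g_k-g_{k\pm1}\le-k$, and hence $|\nabla\varphi|\ge e^{g_{k\pm1}}$. So $\mathcal P\varphi=b\cdot\nabla\varphi$, where $b=(\mathcal P\varphi)\nabla\varphi/|\nabla\varphi|^2$, extended by zero, is smooth.

Embed $[-1,t_{k_0}]\times\mathbb T^{n-1}$ as a toroidal shell in a ball inside $\gO'$, with $t$ increasing inward. Extend $\varphi$ by zero outside. Near $t=t_{k_0}$ only one term is present, and $\nabla\varphi\ne0$. So we can extend $\varphi$ inside with only non-degenerate critical points. Where $\nabla\varphi\neq0$, it solves an equation $\Delta\varphi=b\cdot\nabla\varphi$. Near a non-degenerate critical point, let $b_l=0$, and let the $c_l(x)$ form a smooth basis of the symmetric matrices orthogonal to $\nabla^2\varphi(x)$. They have no common zero, since $\xi\otimes\xi$ is not a multiple of $\nabla^2\varphi$. This gives (\ref{E:holder}).

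Now let $f_j=x_j$ for $1\le j\le n$. Take the coefficients as the parameters $\gamma=(c_l,b_l)_l$, with $\gamma^0$ as just constructed, and set
\[
F=\big(\gamma,\ (c_l:\nabla u+b_l\cdot u)_l\big).
\]
This functional is elliptic, since $q=(0,(-c_l\xi\cdot\xi)_l)$. For $\eta=(-\Delta\varphi,0)\ne0$ we have $v=\nabla\varphi$, so $dF\eta=0$ and $dJ\eta=0$. Along $\theta^0+t\eta$, the right side of (\ref{E:stab}) is $O(t^2)$.

(iii) By \cite{P61} (see also \cite[Section 13.6]{H}), some fourth order elliptic equation in $\R^3$ with smooth coefficients has a non-zero solution in $C_0^\infty$. Translate its support into $\{x_3>0\}$. The real and imaginary parts of its derivatives of order at most three form a vector $W$ with $40$ components. The equation and the compatibility conditions make up a first order system for $W$ with injective symbol.

For $n\ge40$, put $X(x)=(W(x_1,x_2,|x''|),0)\in\R^n$, where $x''=(x_3,\dots,x_n)$. Add the equations saying that the angular derivatives in $x''$ and the gradients of the added components vanish. Near $x''=0$, use $\nabla X=0$ instead. After gluing by cutoffs and rescaling, we have $0\ne X\in C_0^\infty(\gO';\R^n)$ and a smooth first order operator $\mathcal P$ with injective symbol such that $\mathcal PX=0$.

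We now use the classical invariance of the conductivity equation under diffeomorphisms. For small $t$, let $u=x+tX$ and $\Sigma=\det(Du)\,(Du^TDu)^{-1}$. By Piola's identity, $\nabla\cdot(\Sigma\nabla u_j)=0$. The Cauchy data do not depend on $t$, and
\[
F=\big(Du\,\Sigma\,Du^T-\det(Du)I,\ \mathcal P(u-x)\big)
\]
vanishes for all $t$. At $t=0$, a symmetric perturbation $\dot\Sigma$ produces $v$ with symbol $i\dot\Sigma\xi/|\xi|^2$. If the symbol of $dF$ annihilates $\dot\Sigma$, its second block gives $\dot\Sigma\xi=0$, and its first block then gives $\dot\Sigma=0$. $\square$

\section{Proofs of the lemmas}\label{S:lemmas}

\subsection{Proof of Lemma \ref{L:carl}}

Constants below do not depend on $\lambda$ or $\tau$. We take $\tau\ge\lambda$, and $r$ so small that $|\lambda\psi|\le\frac12$ in $B_{2r}(x_0)$. There $\nabla\phi=(1+\lambda\psi)\nabla\psi$ is bounded, and $\nabla^2\phi=\lambda\nabla\psi\otimes\nabla\psi+O(1)$. We may assume that $w$ is real. Put $h=e^{\tau\phi}w$ and $D=\|g\|_\tau+\tau^{-1}\|g_0\|_\tau$. We have
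\begin{equation}\label{E:conj}
e^{\tau\phi}\cQ w=\cQ h-2\tau\nabla\cdot(hQ\nabla\phi)+\tau h\,\nabla\cdot(Q\nabla\phi)+\tau^2Q(x,\nabla\phi)h .
\end{equation}

\emph{Step 1: ellipticity.} By (\ref{E:conj}), $\cQ h=h_0+\nabla\cdot h_1$ with $\|h_1\|+\tau^{-1}\|h_0\|\le C(\tau\|h\|+D)$. Freeze the coefficients at $x_0$ and use Plancherel's theorem separately for $|\xi|\le\tau$ and $|\xi|>\tau$. For small $r$ this gives
\begin{equation}\label{E:c1}
Y(w)\le C(\tau\|w\|_\tau+D).
\end{equation}

\emph{Step 2: convexity.} We show that for $w\in C_0^\infty(B_{2r}(x_0))$,
\begin{equation}\label{E:c2}
\lambda\tau^3\|w\|_\tau^2\le C\big(\|\cQ w\|_\tau^2+\tau Y(w)^2\big).
\end{equation}
Let $b=Q(x_0,\nabla\psi(x_0))\ne0$, and let $M$ be the real symmetric matrix with entries $b\cdot Q^{ik}$. Put $X=M\nabla\phi$, $V=X\cdot\nabla\phi$, and $\kappa=(\nabla\cdot X)(x_0)$. For small $r$ we have $X\cdot\nabla\psi\ge|b|^2/4$ and $|\nabla\cdot X-\kappa|\le1$. By (\ref{E:conj}),
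\[
e^{\tau\phi}\,b\cdot\cQ w=Sh+Th+O(\tau|h|),\qquad S=\nabla\cdot M\nabla+\tau^2V,\quad T=-\tau(2X\cdot\nabla+\kappa).
\]
Integration by parts gives
\begin{align*}
(\tau^2Vh,Th)&=\tau^3\int\big(X\cdot\nabla V+(\nabla\cdot X-\kappa)V\big)h^2,\\
(\nabla\cdot M\nabla h,Th)&=\tau\int2\sum_{i,k}(M\nabla h)_i\,\partial_iX_k\,\partial_kh-\big((X\cdot\nabla)M+(\nabla\cdot X-\kappa)M\big)\nabla h\cdot\nabla h .
\end{align*}
Consequently,
\[
(Sh,Th)=2\lambda\int\big(\tau^3(X\cdot\nabla\psi)^2h^2+\tau(M\nabla h\cdot\nabla\psi)^2\big)+O\big(\tau^3\|h\|^2+\tau\|\nabla h\|^2\big).
\]
Since $2(Sh,Th)\le\|Sh+Th\|^2$, this proves (\ref{E:c2}).

\emph{Step 3: mollification.} Return to $w\in H^1$, and let $\tilde w$ be its mollification at scale $\delta/\tau<r$, with $\delta\le1$. On this scale the weight varies by a bounded factor. Hence
\[
\tau\|w-\tilde w\|_\tau\le C\delta Y(w),\qquad Y(\tilde w)\le CY(w),\qquad\|\cQ\tilde w\|_\tau\le C_\delta\tau D+CY(w).
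\]
The last bound uses Friedrichs' commutator estimate: as the $Q^{ik}$ are Lipschitz, the commutator of $\cQ$ with the mollifier is bounded pointwise by a multiple of the average of $|\nabla w|$ at that scale. Apply (\ref{E:c2}) to $\tilde w$ and insert the result in (\ref{E:c1}):
\[
Y(w)\le C(\delta+\lambda^{-1/2})Y(w)+C_\delta(\tau/\lambda)^{1/2}D .
\]
Fix a small $\delta$ and take $\lambda$ large. $\square$

\subsection{Proof of Lemma \ref{L:half}}

Let $H=\{x_n>0\}$ and $a(\xi)=\Pi q(x_0,\xi)/|\xi|^2$. Since $F_\gamma$ is injective, it suffices to prove that $\|\rho\|\le C\|a(D)\rho\|_{L^2(H)}$. Write $\xi=(\xi',\xi_n)=|\xi|(\omega\sin t,\cos t)$ with $\omega\in S^{n-2}$, and put
\[
\zeta=e^{2it}=\frac{\xi_n+i|\xi'|}{\xi_n-i|\xi'|}.
\]
Then $a(\xi)=\ell_\omega(\zeta)$, where $\ell_\omega:\C\to\R^N$ is real affine, is continuous in $\omega$, and does not vanish on the unit circle.

For each $\omega$ there are $b_0,b_1\in\C^N$ such that
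\begin{equation}\label{E:pos}
\operatorname{Re}\big[(b_0+b_1\zeta)\cdot\ell_\omega(\zeta)\big]>0,\qquad|\zeta|=1 .
\end{equation}
Indeed, if $\ell_\omega$ has no zero in the closed disk, take $b_1=0$ and separate the convex image of the disk from the origin. Otherwise its zero set is an affine subspace that meets the disk and misses the circle, so it is a single point $\zeta_0$. Then $\ell_\omega$ is injective, and we can take $b_0=0$ and $b_1\cdot\ell_\omega(\zeta)=\bar\zeta-\bar\zeta_0$. The left side of (\ref{E:pos}) becomes $\operatorname{Re}(1-\zeta\bar\zeta_0)>0$.

By compactness, we can choose $b_0,b_1$ as finitely valued measurable functions of $\omega$, with a uniform lower bound $c>0$ in (\ref{E:pos}). The multiplier $b=b_0+b_1\zeta$ is bounded and analytic in $\operatorname{Im}\xi_n<0$. So $b(D)\rho$ is supported in $\overline H$, and
\[
c\|\rho\|^2\le\operatorname{Re}\,(b(D)\rho,a(D)\rho)\le C\|\rho\|\,\|a(D)\rho\|_{L^2(H)} .\qquad\square
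\]

\subsection{Proof of Lemma \ref{L:reg}}

We begin with case (b), using Campanato's method (see \cite{GM}). The equation for $v_j$ reads
\[
\nabla\cdot B_j(x,z)=b_j,\qquad B_j=e^{\sigma^0+\rho}Z_j+e^{\sigma^0}(e^\rho-1)\nabla u_j^0,
\]
where $b_j=\mu(x,\gamma^0+\nu)(u_j^0+v_j)-\mu(x,\gamma^0)u_j^0$. By De Giorgi's theorem, $v\in C^\beta$ near $x_0$ for some $\beta\in(0,1)$. So $b_j$ is bounded and $v(x_0)=0$. Write $|g|_{p,B}$ for the $L^p$ norm on a ball $B$ with respect to normalized measure.

\emph{Step 1: smallness at some scale.} Let $M(r)=|\nabla v|_{2,B_r(x_0)}$. Let $h$ be harmonic in $B_r(x_0)$ with the boundary values of $v$. Since $\eta\to0$ at $x_0$, the energy estimate gives $|\nabla(v-h)|_{2,B_r(x_0)}\le o(1)(M(r)+1)$ as $r\to0$. Also, $\nabla v$ vanishes on at least a third of each small ball centered at $x_0$. Hence, for $\kappa\le\frac12$,
\[
M(\kappa r)\le3\,|\nabla v-\nabla h(x_0)|_{2,B_{\kappa r}(x_0)}\le C\kappa M(r)+o(1)\kappa^{-n/2}(M(r)+1).
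\]
Iteration with a small fixed $\kappa$ shows that $\liminf_{r\to0}|z|_{2,B_r(x_0)}=0$.

\emph{Step 2: H\"older continuity.} Work in a neighborhood of $x_0$ of diameter at most $\ep$ on which $|\eta|,|v|\le\ep$. For a ball $B_r=B_r(y)$ in it, let $\bar z$ be the mean of $z$, and let $E=E(y,r)=|z-\bar z|_{2,B_r}$. Suppose that $|\bar z|\le\delta$, where $\delta$ is small and fixed. Then
\[
\nabla\cdot\big(e^{\sigma^0+\rho}(Z_j-\bar Z_j)\big)=b_j+\nabla\cdot O(|\rho-\bar\rho|+r).
\]
The coefficient is within $C\ep$ of a constant, so the interior $W^{1,4}$ estimate applies. Since $|\eta-\bar\eta|^2_{4,B_r}\le2\ep E$, it gives
\begin{equation}\label{E:L4}
|z-\bar z|_{4,B_{r/2}}^2\le C(E^2+\ep E+r^2).
\end{equation}

Define a constant coefficient operator $\bar\cA$ by linearizing $(\operatorname{curl}Z_j,\nabla\cdot B_j,\nabla G)$ in $z$ at the point $(y,v(y),\bar z)$. It is close to $\cA$ frozen at $x_0$, so its symbol is uniformly injective. We claim that
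\[
\bar\cA z=\nabla\cdot R\ \mbox{ in }B_{r/2},\qquad|R|\le C(|z-\bar z|^2+r^\beta).
\]
For the $B_j$ this is Taylor's formula, since they are affine in $Z$ and each $b_j$ is the divergence of a field of size $O(r)$. For $G$, consider $G+G_z(z-\bar z)$, with $G$ and $G_z$ evaluated at $(y,v(y),\bar z)$. Where $|z-\bar z|\le\delta$, it obeys the required bound by Taylor's formula and the equation $G(x,v,z)=0$. Elsewhere it obeys the bound because it is affine in $z$. This proves the claim.

The function $z'=(\bar\cA^*\bar\cA)^{-1}\bar\cA^*\nabla\cdot(\mathbf 1_{B_{r/2}}R)$ is obtained from $\mathbf 1_{B_{r/2}}R$ by a bounded Fourier multiplier. The difference $z-z'$ solves the elliptic system $\bar\cA^*\bar\cA(z-z')=0$ in $B_{r/2}$. Its interior gradient estimate and (\ref{E:L4}) yield, for $\kappa\le\frac14$,
\[
E(y,\kappa r)\le C\kappa E+C\kappa^{-n/2}(E^2+\ep E+r^\beta).
\]
Choose first $\kappa$ and then $\ep$ small. Then $E(y,\kappa r)\le\frac12E(y,r)+Cr^\beta$, as long as $E\le\ep$ and $|\bar z|\le\delta$. In each step the mean changes by at most $\kappa^{-n/2}E$.

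By Step 1, we can start from a radius at which $r$, $E$, and $|\bar z|$ are arbitrarily small for all $y$ near $x_0$. Both conditions then persist, and $E(y,\kappa^kr)$ decays geometrically, uniformly in $y$. By Campanato's criterion, $z$ is H\"older continuous near $x_0$, and $z(x_0)=0$.

\emph{Step 3: one derivative.} In both cases (a) and (b), the system has the form
\[
\sum_i\partial_i\Phi^i(x,v,z)=\Psi\in L^2,\qquad \Phi^i_z(x_0,0,0)=a^i(x_0).
\]
Let $D^h$ be a difference quotient and $\chi$ a cutoff with small support around $x_0$. Up to terms bounded in $L^2$, $\chi D^h\Phi^i$ equals $\tilde a^i\chi D^hz$, with $\tilde a^i$ close to $a^i(x_0)$. In case (b) this uses Step 2. Both $\chi D^hz$ and
\[
\sum_i\partial_i(\chi D^h\Phi^i)=\chi D^h\Psi+\sum_i(\partial_i\chi)D^h\Phi^i
\]
are bounded in $H^{-1}$. By (\ref{E:first}), $z\in H^1$ near $x_0$.

In case (b), the chain rule now gives $\sum_i\Phi^i_z\partial_iz=\tilde\Psi$, with H\"older continuous $\Phi_z^i$ and $\tilde\Psi$. Apply $\sum_k\partial_k(\Phi_z^k)^T$. We obtain a second order system in divergence form that satisfies the Legendre--Hadamard condition, with H\"older coefficients and the divergence of a H\"older function on the right. By Schauder theory \cite[Chapter 5]{GM}, $z\in C^1$. $\square$

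\section{Final remarks}\label{S:remarks}
\begin{enumerate}
\item The doubt about uniqueness expressed in \cite{KS} is justified for two solutions, by Theorems \ref{T:two} and \ref{T:ex}, but not for one functional of one solution. For an elliptic functional in our class, the currents on any patch remove the ambiguity. In acousto-electric tomography they are recorded in any case.
\item The constants in Theorem \ref{T:main} come from compactness arguments and are not explicit.
\item Backgrounds that are merely Lipschitz or $C^1$ lie between Theorem \ref{T:main} and Theorem \ref{T:ex}(ii), and we do not settle them. Neither do we settle H\"older backgrounds in the plane, or anisotropic conductivities in low dimensions.
\item All unknowns are measured here in $L^2$. The Douglis--Nirenberg weights of QPAT reduce to this case by differentiating the data. We make no claim for arbitrary weights.
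\end{enumerate}

\end{document}
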